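# A short proof of the arm estimates for two-dimensional invasion percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Hanson and Sosoe compared arm probabilities in planar invasion percolation with those in critical percolation. With at least two invaded arms the two have the same order, once runs of closed arms are shortened to length two. With one invaded arm they differ by a power of the distance. We give shorter proofs of both results. The main observation is that, inside an outermost critical circuit, the invasion can be read off from Bernoulli percolation at an independent random parameter. We also show that the first result needs the invaded arms to be attached to the origin, as its original proof assumes. Without this condition it is false for four alternating arms.

## 1 Introduction

An arm event asks for disjoint paths, of prescribed types and in a prescribed cyclic order, from the origin to distance $n$. In invasion percolation the two types are invaded paths and dual paths that cross no invaded edge. We give new proofs of the theorems of Damron, Hanson and Sosoe [DHS] that compare these events with their counterparts in critical percolation.

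For critical percolation on the triangular lattice, arm probabilities are governed by exponents [LSW, SW, BN]. The invasion has no parameter, but it resembles the critical model in its volume and local structure [J], and in the size and connectivity of its first pond [BJV, DSV]. Its arm events were first studied in [DHS], and we know of no later proof of the results there.

The arguments of [DHS] are organized around outlets, the invaded edges that are heavier than all later ones. For the lower bounds, outlets are built using the four-arm scaling relation and then glued to the arms. The main upper bound distinguishes cases according to the position of the first outlet and sums over iterated-logarithmic scales. We need none of these steps. In particular, our proof of Theorem 1 contains no gluing construction.

One point in the statement needs care. The formal definition in [DHS] lets the arms start anywhere in a small box around the origin. The proofs there treat the invaded arms as issuing from the origin itself, and the upper bound depends on this (see item 1 in the proof of [DHS, Lemma 5]). We therefore state that bound for arms attached to the origin. Proposition 3 shows that the condition cannot be dropped.

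### 1.1 Invasion percolation

Give the edges of $\mathbb Z^2$ independent uniform $[0,1]$ weights $t_e$, with law $\mathbb P$. Start from the origin, and at each step add the lightest edge that touches the current graph and does not yet belong to it. The union $S$ of these graphs is the invasion cluster.

An edge is *$p$-open* if $t_e<p$ and *$p$-closed* otherwise. A dual edge has the status of the edge it crosses. We write $\mathbb P_p$ for Bernoulli bond percolation, and $\mathbb P_{cr}$ for the case $p=p_c=1/2$.

Let $|x|$ be the sup norm, $B(n)=\{|x|\le n\}$, and $Ann(a,b)=\{a\le |x|\le b\}$. A *color sequence* $\sigma$ is a cyclic word in the letters $O$ and $C$. It has $|\sigma|$ letters, of which $|\sigma|_O$ are $O$. A set of edges $H$ has a *$\sigma$-connection* across $Ann(a,b)$ if there are vertex-disjoint arms, in the cyclic order $\sigma$, of the following kinds.

- An open arm is a path in $H$ from $\partial B(a)$ to $\partial B(b)$ that meets these boundaries only at its ends.
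- A closed arm is a dual path through faces of the annulus that crosses no edge of $H$. It runs from a face with a side on $\partial B(a)$ to a face with a side on $\partial B(b)$.

Let $A_\sigma(n)$ be the event of a $\sigma$-connection across $Ann(|\sigma|,n)$. Here $H=S$ under $\mathbb P$, and $H$ is the set of open edges under $\mathbb P_{cr}$. Let $A^0_\sigma(n)\subset A_\sigma(n)$ be the event that, in addition, the open arms are joined to $0$ by invaded paths in $B(|\sigma|)$.

We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded for large $n$, and $\asymp$ if this holds in both directions.

### 1.2 Main results

Let $\tilde\sigma$ be obtained from $\sigma$ by shortening each run of more than two $C$'s to two.

**Theorem 1** ([DHS, Theorem 1]). *If $|\sigma|_O\ge1$, then*
$$\mathbb P_{cr}(A_{\tilde\sigma}(n))\lesssim \mathbb P(A^0_\sigma(n))\le \mathbb P(A_\sigma(n)).\tag{1.1}$$
*If $|\sigma|_O\ge2$, then*
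$$\mathbb P(A^0_\sigma(n))\lesssim \mathbb P_{cr}(A_{\tilde\sigma}(n)).\tag{1.2}$$

Let $\sigma_k$ consist of one $O$ and $k$ letters $C$, and let $\hat\sigma_k$ consist of $k$ letters $C$ only.

**Theorem 2** ([DHS, Theorem 2]). *There is $\epsilon>0$ such that*
$$n^\epsilon\,\mathbb P_{cr}(A_{\tilde\sigma_k}(n))\lesssim \mathbb P(A_{\sigma_k}(n))\quad\text{for every }k\ge1,\tag{1.3}$$
$$n^\epsilon\,\mathbb P(A_{\sigma_k}(n))\lesssim \mathbb P_{cr}(A_{\hat\sigma_k}(n))\quad\text{for }k=1,2.\tag{1.4}$$

**Proposition 3.** *For $\sigma=\tilde\sigma=(O,C,O,C)$ there is $\epsilon>0$ such that $n^\epsilon\,\mathbb P_{cr}(A_\sigma(n))\lesssim\mathbb P(A_\sigma(n))$.*

*Remark.* The proof of (1.2) uses attachment only to obtain two invaded paths from $0$ to $\partial B(n)$ with no common edge outside $B(|\sigma|)$. It therefore covers any reading in which the arms start at the origin. We do not determine for which other sequences the unattached event satisfies (1.2).

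### 1.3 Notation

We put $\ell=|\sigma|$ and $B(x,r)=x+B(r)$. Radii are rounded to integers. The positive constants $c,C,\alpha,\delta$ may change from line to line.

For a color sequence $\eta$, let $A_\eta(a,b;p,q)$ be the event that $Ann(a,b)$ is crossed by disjoint, non-crossing arms in the order $\eta$, the open ones being $p$-open and the closed ones $q$-closed. Put
$$\pi_\eta(a,b)=\mathbb P(A_\eta(a,b;p_c,p_c)),\qquad \pi_\eta(n)=\pi_\eta(|\eta|,n).$$
An arm event with $b\le a$ is taken to be certain.

### 1.4 Outline of the paper

Section 2 collects standard estimates and two elementary lemmas.

In Section 3.1 we condition on an outermost $p_c$-open circuit and on the exact level at which it connects to infinity. This turns (1.1) into a statement about Bernoulli percolation, which follows from a union bound. Conditioning on extremal circuits goes back to Kesten [Ke86], and Járai [J] applied it to the invasion. The use of a six-arm estimate to make room for long runs of $C$'s is from [DHS].

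In Section 3.2, a single cut edge shows that the invaded arms are open at a level determined outside $B(n/2)$. The trade-off between this level and an exponential tail comes from [J, BJV], and Lemma 9 is adapted from [DHS].

Section 4 proves Theorem 2 and Proposition 3. For (1.3) we keep the idea of [DHS] of counting the scales at which the invasion level drops, but we force these drops using crossing estimates alone. For (1.4) we keep their obstruction, an open circuit inside a closed one, and replace their decoupling argument by Harris' inequality.

## 2 Tools from near-critical percolation

For $p>p_c$, let $L(p)$ be the least $n$ such that $B(n)$ has an open left-right crossing with $\mathbb P_p$-probability above $1-\epsilon_0$, where $\epsilon_0$ is small and fixed. Put $p_n=\sup\{p:L(p)>n\}$. This sequence decreases to $p_c$.

Besides the inequalities of Harris and Reimer [R], we use the following facts about Bernoulli percolation. They are also background facts in [DHS]. The general references are [Ke87] and [N]; the latter is written for the triangular lattice and discusses $\mathbb Z^2$ in its Section 8.1. Constants may depend on a fixed $\Lambda\ge1$ and on $\eta$.

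- **Crossings (RSW).** For $p\in[p_c,p_n]$, a rectangle of fixed shape and size at most $\Lambda n$ has a $p$-open crossing with probability at least $c$. The same holds for $p$-closed dual crossings. Also, $B(n/2)$ meets an infinite $p_n$-open cluster with probability at least $c$.

- **Exponential decay** [N, Lemma 39]. For $m\le n$,
$$\mathbb P\big(B(n)\text{ contains a }p_m\text{-closed dual path of diameter}\ge n/10\big)\le Ce^{-cn/m}.\tag{2.1}$$

- **Quasi-multiplicativity** [N, Section 4]. For $|\eta|\le a\le b\le d$,
$$\pi_\eta(a,d)\asymp\pi_\eta(a,b)\pi_\eta(b,d),\qquad c(a/b)^\alpha\le\pi_\eta(a,b)\le C(a/b)^\delta.\tag{2.2}$$

- **Stability.** For $p,q\in[p_c,p_n]$ and $|\eta|\le a\le b\le\Lambda n$,
$$\mathbb P(A_\eta(a,b;p,q))\asymp\pi_\eta(a,b).\tag{2.3}$$
For $p=q$ this is [N, Theorem 27]. The two-level form is recorded in [DSV, Section 6] for four alternating arms, in [Ki, Section 2.2] for the triangular lattice, and in [DHS, (2.2)]. In Theorems 1 and 2 we use $p\ne q$ only in (3.2).

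- **Six arms.** The five-arm exponent is $2$ ([KSZ, Lemma 5], [N, Theorem 24]). By Reimer's inequality it follows that, for fixed $a\ge6$,
$$\pi_{(O,C,C,O,C,C)}(a,b)\le Cb^{-2-\delta}.\tag{2.4}$$

- **Separation** (used only in Sections 4.1 and 4.3). Assign to the arms of $\eta$ fixed disjoint cones with apex $0$, in the correct order. For $p=q$, large $a$ and $b\ge200a$, the lower bound in (2.3) remains true if each arm must stay in its cone within $Ann(a,4a)\cup Ann(b/4,b)$ [N, Theorem 11]. For four alternating arms this also holds with $p=p_c\le q$, as in [DSV, Section 6]. Only Proposition 3 uses that case.

We record one consequence. In the setting of (2.3), let $2a\le|x|\le b/2$, and let the event $F$ depend only on $B(x,|x|/4)$. Keep only the arms across $Ann(a,|x|/2)$ and $Ann(2|x|,b)$. Independence, (2.2) and (2.3) give
$$\mathbb P(A_\eta(a,b;p,p)\cap F)\le C\pi_\eta(a,b)\,\mathbb P(F).\tag{2.5}$$

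The next lemma is classical; see [CCN].

**Lemma 4.** *Fix $p$.*

*(a) After meeting an infinite $p$-open cluster, the invasion takes only $p$-open edges.*

*(b) A finite $p$-open cluster that meets $S$ is entirely invaded.*

*Proof.* Whenever a $p$-closed edge is chosen, the current graph has no $p$-open boundary edge. It is then a union of complete $p$-open clusters, all finite. This proves (a).

The cluster in (b) is first met at time zero or through a $p$-closed edge. At that moment only finite clusters have been met, so another $p$-closed edge must be chosen later. By then the cluster has been exhausted. ∎

The second lemma is a form of planar max-flow min-cut. Disjoint open arms of $H$ cut an annulus into *sectors*. A single arm leaves one sector, and forms both of its sides. A *chain* is a sequence of vertices of a sector, leading from one side to the other, with two kinds of steps. A step either follows an edge of $H$ that is not on the boundary of the annulus, or *jumps* between two corners of a face of the sector.

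**Lemma 5.** *A sector contains $l$ disjoint closed arms if and only if every chain in it makes at least $l$ jumps. The arms can then be chosen within distance $l$ of $H$.*

*Proof.* Draw each jump through the center of its face. A chain must meet every closed arm, and can do so only at the center of a face. So $l$ disjoint arms force $l$ jumps.

Conversely, let $h(v)$ be the least number of jumps needed to reach $v$ from the first side. Then $h$ is constant along the allowed edges of $H$, varies by at most one on each face, and is at least $l$ on the second side. For $1\le j\le l$, the edges on which $h$ changes from $j-1$ to $j$ separate the two sides. Their duals therefore contain a closed arm, which lies within distance $l$ of $H$. No face can serve two values of $j$. ∎

## 3 Proof of Theorem 1

Throughout this section $\eta=\tilde\sigma$.

### 3.1 Proof of the lower bound

Let $\mathcal D$ be the outermost $p_c$-open circuit around $0$ in $Ann(R,2R)$, if there is one, and let
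$$\tau=\inf\{p:\mathcal D\text{ lies in an infinite }p\text{-open cluster}\}.$$
Almost surely $\tau>p_c$. Both $\mathcal D$ and $\tau$ are determined by the weights on and outside $\mathcal D$. Given $(\mathcal D,\tau)$, the weights inside $\mathcal D$ are therefore independent and uniform. By the crossing estimates and Harris' inequality,
$$\mathbb P(\mathcal D\text{ exists},\ \tau\le p_{2R})\ge c.\tag{3.1}$$

**Lemma 6.** *Suppose that $0$ is joined to $\mathcal D$ by a $\tau$-open path. Almost surely, an edge inside $\mathcal D$ is invaded if and only if it lies on a $\tau$-open path to $\mathcal D$.*

*Proof.* A finite $\tau$-open path is $p$-open for some $p\in[p_c,\tau)$. The $p$-open cluster of $\mathcal D$ is finite and meets $S$, so it is invaded by Lemma 4(b).

Conversely, $0$ lies in an infinite $p$-open cluster for every $p>\tau$. By Lemma 4(a), all invaded edges have weight at most $\tau$, and almost surely no weight inside $\mathcal D$ equals $\tau$. Since $S$ is connected and infinite, each invaded edge inside $\mathcal D$ is joined to $\mathcal D$ by an invaded path inside $\mathcal D$. That path is $\tau$-open. ∎

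It remains to study Bernoulli percolation. We first identify what can prevent two closed arms from being widened into a longer run. Call $x$ a *six-arm point* if $x+Ann(6\ell,|x|/4)$ is crossed by arms in the order $(O,C,C,O,C,C)$. Two closed arms of a connection are *neighbors* if the region between them contains no other arm of that connection.

**Lemma 7.** *Let $2a\le a'<b'\le b/2$, and let $H$ have an $\eta$-connection across $Ann(a,b)$. Suppose that every vertex of $H$ in $Ann(a',b')$ is joined in $H$ to $\partial B(2b')$, and that none lies between neighboring closed arms. Then one of the following holds.*

*(i) $H$ has a $\sigma$-connection across $Ann(a',b')$. Its open arms are the pieces of the given ones that start at their last visits to $\partial B(a')$, and its closed arms lie within distance $\ell$ of $H$.*

*(ii) For some $x\in Ann(a',b')$, two neighboring closed arms both visit faces of $B(x,\ell-1)$. Moreover, $x$ is a six-arm point whose open arms lie in $H$ and whose closed arms are parts of these two.*

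*Proof.* The stated pieces cut $Ann(a',b')$ into sectors. By Lemma 5, (i) holds unless some sector, in which $\sigma$ calls for $l$ closed arms, has a chain with fewer than $l$ jumps. That sector already contains $\min(l,2)$ closed arms, so $l\ge3$.

Pass to the universal cover of $Ann(a,b)$. The two closed arms $\gamma,\gamma'$ belonging to this sector each separate the ends of the chain, and no vertex of $H$ on the chain lies between them. Hence the chain passes, by jumps alone, from a vertex $x$ of $H$ to a vertex $y$ of $H$ that is separated from $x$ by both $\gamma$ and $\gamma'$. These jumps take place in $B(x,\ell-1)$, so both arms visit that box.

Suppose that the annulus in the definition of a six-arm point is nonempty. The box $B(x,|x|/4)$ lifts to the cover. Each of $\gamma,\gamma'$ contains a crosscut of this box that separates $x$ from $y$ and therefore visits $B(x,\ell-1)$. The two crosscuts give four closed arms. Paths in $H$ from $x$ and $y$ to the boundary of the box give two open arms, on opposite sides of both crosscuts. ∎

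**Lemma 8.** *There is an integer $\lambda\ge2$ with the following property. For large $n$, $R=\lambda n$ and $p\in[p_c,p_{2R}]$, the following event has $\mathbb P_p$-probability at least $c\pi_\eta(n)$:*

- *$0$ is joined to $\partial B(2R)$, and all edges of $B(\ell)$ are open;*
- *the set $W$ of open edges joined to $\partial B(R)$ has a $\sigma$-connection across $Ann(\ell,n)$.*

*Proof.* Let $K$ be large, and let $E$ be the event of an $\eta$-connection across $Ann(K,2R)$. We remove from $E$ the configurations in which one of the following happens.

1. $E$ occurs disjointly from an open crossing of $Ann(n,R)$.
2. There is a six-arm point in $Ann(2K,n)$.
3. For some corner $x$ of $B(2K)$, an open path crosses $x+Ann(20\ell,|x|/4)$.

By Reimer's inequality, (2.2) and (2.3), the first removal costs at most $C\lambda^{-\delta}\pi_\eta(K,2R)$. By (2.2)–(2.5), the other two cost at most
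$$C\pi_\eta(K,2R)\Big(\sum_{|x|\ge2K}|x|^{-2-\delta}+K^{-\delta}\Big)\le CK^{-\delta}\pi_\eta(K,2R).$$
We also have $\mathbb P_p(E)\ge c\pi_\eta(K,2R)$, and none of these constants depends on $K$ or $\lambda$. Fix $K$ and $\lambda$ large. What remains of $E$ then has probability at least $c\pi_\eta(n)$.

Take a remaining configuration. Let $H$ be the set of edges that lie on open paths to $\partial B(R)$ having no edge in $B(K)$. If a vertex of $H$ in $B(n)$ lay between neighboring closed arms, its path to $\partial B(R)$ would be trapped between them, giving case 1. So Lemma 7 applies with $(a,a',b',b)=(K,2K,n,2R)$. Its alternative (ii) would give case 2. Thus $H$ has a $\sigma$-connection across $Ann(2K,n)$, whose open arms continue outside $B(2K)$ to $\partial B(2R)$.

Since case 3 does not occur, all these arms start at distance at least $10\ell$ from the corners of $B(2K)$. They can therefore be prolonged through $Ann(\ell,2K)$ as disjoint, non-crossing primal and dual paths: move them along separate concentric tracks to $\ell$ rows that lead straight to $B(\ell)$.

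Open the prolongations of the open arms and all edges of $B(\ell)$, and close all other edges of $B(2K)$. The opened edges meet $\partial B(2K)$ only at vertices of $H$. So in the new configuration every edge of $W$ outside $B(2K)$ belongs to $H$, and the prolonged closed arms cross no edge of $W$. The required event now occurs. We have changed a bounded number of edges, which costs only a constant factor. ∎

*Proof of (1.1).* Take $R=\lambda n$, and condition on $(\mathcal D,\tau)$ with $\tau\le p_{2R}$. Declare an edge inside $\mathcal D$ open if it is $\tau$-open. Declare each remaining edge open with probability $\tau$, using fresh randomness. The resulting configuration has conditional law $\mathbb P_\tau$, so the event of Lemma 8 has conditional probability at least $c\pi_\eta(n)$.

On that event $0$ is joined to $\mathcal D$ by a $\tau$-open path, and Lemma 6 applies. It shows that $B(\ell)$ and the open arms are invaded. It also shows that every invaded edge of $B(n)$ belongs to $W$, so the closed arms cross no invaded edge. Hence $A_\sigma^0(n)$ occurs, and (3.1) completes the proof. ∎

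### 3.2 Proof of the upper bound

**Lemma 9.** *If $S$ has a $\sigma$-connection across an annulus, then it has a $\tilde\sigma$-connection with the same open arms, whose closed arms are $p_c$-closed.*

*Proof.* Let $H$ consist of $S$ and all $p_c$-open edges. All $p_c$-open clusters are finite, so by Lemma 4(b) no edge of $H\setminus S$ touches $S$. A chain for $H$ with at most one jump therefore uses only edges of $S$. Hence, if all chains for $S$ in a sector have at least $l$ jumps, then all chains for $H$ have at least $\min(l,2)$. Apply Lemma 5 to $S$ and then to $H$. ∎

**Lemma 10.** *Suppose that $|\sigma|_O\ge2$, that $A_\sigma^0(n)$ occurs, and that some $p$-open circuit around $0$ in $B(n)$ lies in an infinite $p$-open cluster. Then the open arms are $p$-open.*

*Proof.* The invasion meets the circuit, and afterwards takes only $p$-open edges. If it never takes a $p$-closed edge, we are done. Otherwise let $e$ be the last such edge, and let $G$ be the graph invaded just before $e$.

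The graph $G$ lies strictly inside the circuit. All its boundary edges are $p$-closed, so $e$ is the only one of them that is ever invaded. Consequently every invaded path from $G$ to $\partial B(n)$ uses $e$.

There are two invaded paths from $0$ to $\partial B(n)$ with no common edge outside $B(\ell)$, so $e$ lies in $B(\ell)$. The open arms have no edge in $B(\ell)$, and hence they avoid $G$. Their edges are thus invaded after $e$, and are $p$-open. ∎

*Proof of (1.2).* For $i\ge1$ put $m_i=\lfloor2^{-i}n\rfloor$. Let $Y_i$ be the event that some $p_{m_i}$-open circuit around $0$ in $Ann(n/2,n)$ lies in an infinite $p_{m_i}$-open cluster. If $Y_i$ fails, then a $p_{m_i}$-closed dual path either crosses this annulus or surrounds $B(n/2)$. Summing (2.1) over dyadic boxes gives $\mathbb P(Y_i^c)\le Ce^{-c2^i}$.

Let $I$ be the least $i\ge1$ such that $Y_i$ occurs or $m_i\le\ell$. Then $\mathbb P(I=i)\le Ce^{-c2^i}$, and $I$ is independent of the edges in the interior of $B(n/2)$. By Lemmas 9 and 10, the event $A^0_\sigma(n)\cap\{I=i\}$ implies $A_\eta(\ell,m_i;p_{m_i},p_c)$. Using (2.3) and then (2.2),
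$$\mathbb P(A_\sigma^0(n))\le C\sum_{i\ge1}\mathbb P(I=i)\,\pi_\eta(\ell,m_i)\le C\pi_\eta(n)\sum_{i\ge1}2^{\alpha i}e^{-c2^i}\le C\pi_\eta(n).\tag{3.2}$$
This completes the proof of Theorem 1. ∎

## 4 Proof of Theorem 2

### 4.1 Lower bound for $k\ge1$

Let $\sigma=\sigma_k$ and $\eta=\tilde\sigma_k$. For an integer $\lambda\ge1000$, chosen in Step 2, put
$$r_j=\lambda^j,\qquad q_j=p_{r_{j-1}}.$$
Let $K=r_{j_0}$ with $j_0$ large, and let $N=r_T$, where $T$ is the least integer with $r_T\ge4n$.

For every $J\subset\{j_0+1,\dots,T-1\}$ we construct an event $E_J\subset A_{\sigma_k}(n)$. These events will be disjoint and will satisfy
$$\mathbb P(E_J)\ge c_K\,c_1^{|J|}\,\pi_\eta(K,N),\tag{4.1}$$
with $\lambda$ and $c_1$ independent of $k$. Summing over $J$ produces the factor $(1+c_1)^{T-j_0-1}$. This proves (1.3) with $\epsilon=\log(1+c_1)/\log\lambda$.

**Step 1. The events.** Call $\{|x_2|\le x_1/2\}$ the east cone, and call its rotations the north, west and south cones. The annuli $Ann(r_j,5r_j)$ with $j\in J$ are *gates*. The $|J|+1$ annuli that make up the rest of $Ann(K,N)$ are *blocks*. The block with outer radius $r_j$ has *level* $q_j$. The event $E_J$ consists of four groups of conditions.

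*Blocks.* In a block $Ann(a,b)$ of level $q$, the event $A_\eta(a,b;q,q)$ occurs. Within $Ann(a,4a)\cup Ann(b/4,b)$, the open arm stays in the east cone, one closed arm stays in the north cone, and the other, if $k\ge2$, stays in the south cone. There is no six-arm point at level $q$ in $Ann(2a,b/2)$.

*Gates.* In the gate with $r=r_j$ there are:

- (G1) $q_j$-closed dual radial crossings $\gamma_N$ and $\gamma_S$, in the north and south cones. Let $V$ be the part of the gate to their east.
- (G2) A $q_{j+1}$-closed dual path from $\gamma_N$ to $\gamma_S$ in $V\cap Ann(2r,3r)$.
- (G3) A $p_c$-open path $\Phi_j$ in $V\cap Ann(3r,4r)$, from an endpoint of an edge crossed by $\gamma_N$ to an endpoint of an edge crossed by $\gamma_S$. There is also a $p_c$-open radial crossing of $Ann(3r,5r)$ in the east cone.
- (G4) A $q_j$-open radial crossing of $Ann(r,4r)$ in the east cone.

*Collars.* Let $\rho$ be a boundary radius of a block, so that $\rho=r_j$ or $\rho=5r_j$ for some $j$. The collar $Ann(0.9\rho,1.1\rho)$ has a $p_c$-open radial crossing in the east cone, and $q_j$-closed dual radial crossings in the north and south cones. Each of $Ann(0.9\rho,\rho)$ and $Ann(\rho,1.1\rho)$ contains a $p_c$-open transversal crossing of the east cone. Each also contains a $q_j$-closed dual arc that avoids the east cone and traverses the other three cones in turn.

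*Ends.* The segment from $0$ to $(K,0)$ is $p_c$-open, and the dual segment $\{-1/2\}\times[-K,K]$ is $q_{j_0}$-closed. There is a $p_c$-open radial crossing of $Ann(N,3N)$ in the east cone. Some $p_c$-open circuit around $0$ in $Ann(2N,3N)$ lies in an infinite $q_T$-open cluster.

**Step 2. Their probability.** In a gate, condition on the westmost crossings in (G1). The weights in $V$ are still independent and uniform. Complete them by independent weights elsewhere, and note that a circuit around $0$ contains an arc in $V$ from $\gamma_N$ to $\gamma_S$.

Conditions (G2) and (G3) concern disjoint sets of edges. By RSW and Harris' inequality they hold together with probability at least some $c_0>0$. This constant is independent of $\lambda$, because $q_{j+1}=p_r$. Since $q_j=p_{r/\lambda}$, (2.1) shows that (G4) fails with probability at most $Ce^{-c\lambda}$. Fix $\lambda$ so that this is less than $c_0/2$. As (G1) has probability at least $c(\lambda)$, each gate has probability bounded below.

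By separation and (2.3)–(2.5), a block has probability at least $(c-CK^{-\delta})\pi_\eta(a,b)$, where $c$ depends only on $\eta$ and $\lambda$. Choose $j_0$, depending on $k$, so that $CK^{-\delta}\le c/2$. Blocks and gates are independent, and the product of $\pi_\eta(a,b)$ over the blocks is at least $\pi_\eta(K,N)$.

Let $U^+$ consist of the collar edges in the east cone, the open segment, and all edges outside $B(1.1N)$. Let $U^-$ consist of the other collar edges and the edges crossed by the dual segment. Every condition is preserved by lowering weights in $U^+$ and raising weights in $U^-$.

The collars and ends depend only on $U^+\cup U^-$. By RSW and Harris' inequality, they have joint probability at least $c_Kc^{|J|}$. Condition on the weights off $U^+\cup U^-$ and apply Harris' inequality once more. This gives (4.1).

**Step 3. The invasion on $E_J$.** Let $\Gamma$ be the union of the closed dual paths in the construction, except those in (G2). Its part in $B(5r_j)$ is $q_j$-closed for $j\in J$, and all of it is $q_T$-closed.

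Put $\Phi_{j_0}=\{0\}$. For $j\in J\cup\{j_0\}$, let $j^+$ be the next element of $J\cup\{T\}$. The open paths join up into an infinite path from $0$ that does not cross $\Gamma$. They also place $\Phi_j$ in an infinite $q_{j^+}$-open cluster.

For $j\in J$ we have the following fact.

> (★) A path from $0$ to $\partial B(5r_j)$ that does not cross $\Gamma$ must cross the dual path in (G2) and meet $\Phi_j$.

Indeed, it is enough to show that the path crosses the gate in $V$. The open path just constructed does so. If another such path crossed the gate on the other side, the two together would separate the outer ends of $\gamma_N$ and $\gamma_S$ in $B(5r_j)$. But $\Gamma$ connects these ends inside that box.

We now show by induction that the invasion meets $\Phi_j$ before it crosses $\Gamma$ or leaves $B(5r_j)$. This is trivial for $j=j_0$. If it holds for $j$, then by Lemma 4(a) the invasion afterwards takes only $q_{j^+}$-open edges. If $j^+\in J$, it cannot cross $\Gamma$ inside $B(5r_{j^+})$, and (★) gives the claim for $j^+$. If $j^+=T$, it never crosses $\Gamma$. We conclude:
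$$S\text{ does not cross }\Gamma,\text{ and in a block of level }q\text{ all invaded edges are }q\text{-open.}\tag{4.2}$$

For $j\in J$, (★) shows that a $q_{j+1}$-closed edge of $Ann(2r_j,3r_j)$ is invaded. For $j\notin J$ with $j_0<j<T$, that annulus lies in a block of level at most $q_{j+1}$, so no such edge is invaded. Thus the weights determine $J$, and the events $E_J$ are disjoint.

**Step 4. The arms.** The set $\Gamma$ contains $\min(k,2)$ disjoint closed arms across $Ann(1,N)$, and $S$ supplies an open arm. This proves $E_J\subset A_{\sigma_k}(n)$ for $k\le2$.

For $k\ge3$, apply Lemma 7 with $H=S$ and $(a,a',b',b)=(1,\ell,n,N)$. The region to the west of the two closed arms is sealed by the dual segment and by the arc in $Ann(0.9N,N)$. It therefore contains no invaded vertex of $B(n)$, and the hypotheses of the lemma hold.

Suppose that alternative (ii) holds at $x$. Near the origin the two arms are the halves of the dual segment, and a box $B(x,\ell-1)$ visited by both would contain $0$. This is impossible because $|x|\ge\ell$. Farther out, the arms lie in opposite cones except in the middle parts of the blocks. As $K$ is large, $x$ lies in $Ann(2a,b/2)$ for some block $Ann(a,b)$. By (4.2), $x$ is then a six-arm point at the level of that block, which was excluded. So alternative (i) holds, and $A_{\sigma_k}(n)$ occurs. ∎

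### 4.2 Upper bound for $k=1,2$

Write $\hat\pi=\pi_{\hat\sigma_k}$. Let $M$ be large, put $s_j=M^j$, and define $T$ by $s_T\le n<s_{T+1}$. For $1\le j<T$ consider the events

- $D_j$: there is a $p_{s_j}$-closed dual circuit around $0$ in $Ann(s_{j+1}/2,s_{j+1})$;
- $X_j$: there is no $p_{s_j}$-open circuit around $0$ in $Ann(s_{j+1}/4,s_{j+1}/2)$.

These events are independent. By RSW, $d_j:=\mathbb P(D_j)\ge d(M)>0$, and by (2.1), $\mathbb P(X_j)\le Ce^{-cM}$.

On $A_{\sigma_k}(n)$, the event $D_j$ implies $X_j$. Otherwise the open circuit would lie in a finite cluster that meets $S$. It would be invaded by Lemma 4(b), and would block the closed arms. Also, by Lemma 9, there are $k$ disjoint $p_c$-closed dual arms across $Ann(\ell,n)$.

Decompose according to $J=\{j:D_j\text{ occurs}\}$. Group the annuli $Ann(s_j,s_{j+1})$ with $j\notin J$ into maximal runs $Ann(a,b)$. Within a run, the existence of the closed arms is increasing in the weights, while the events $D_j^c$ are decreasing. Harris' inequality and independence give
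$$\mathbb P(A_{\sigma_k}(n))\le\sum_J\ \prod_{j\in J}d_j\mathbb P(X_j)\ \prod_{j\notin J}(1-d_j)\prod_{\text{runs}}\hat\pi(a,b).$$
By (2.2), the last product is at most $C_M(CM^\alpha)^{|J|}\hat\pi(n)$, with $C$ independent of $M$. Choose $M$ so that $CM^\alpha\,\mathbb P(X_j)\le1/2$ for all $j$. Then
$$\mathbb P(A_{\sigma_k}(n))\le C_M\,\hat\pi(n)\prod_{j=1}^{T-1}\Big(1-\frac{d_j}{2}\Big)\le Cn^{-\epsilon}\hat\pi(n).$$
This proves (1.4) and completes the proof of Theorem 2. ∎

### 4.3 Proof of Proposition 3

Repeat the construction of Section 4.1 with $\eta=(O,C,O,C)$, adding a $p_c$-open arm in the west.

- In a block of level $q$, require $A_\eta(a,b;p_c,q)$. Near its boundaries, the open arms stay in the east and west cones and the closed arms in the north and south cones. Omit the six-arm condition.
- In each gate, add a $p_c$-open radial crossing of the west cone.
- In each collar, treat the west cone like the east cone. Replace each closed arc by closed transversal crossings of the north and south cones.
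- At the ends, add a $p_c$-open segment from $(-1,0)$ to $(-K,0)$ and a $p_c$-open radial crossing of $Ann(N,3N)$ in the west cone.

Include the west collar edges and the new segment in $U^+$. Step 2 then gives (4.1), using two-level separation. Step 3 is unchanged, since $\gamma_N$ and $\gamma_S$ are still connected through the dual segment. So the events $E_J$ are disjoint, and on each of them $S$ does not cross $\Gamma$.

The set $\Gamma$ contains a dual crosscut of $B(N)$ that separates $0$ from $(-1,0)$. The invasion contains a path from $0$ to $\partial B(N)$ on one side of it. On the other side, a $p_c$-open path runs from $(-1,0)$ to the circuit in $Ann(2N,3N)$. That circuit meets $S$, so this path is also invaded, by Lemma 4(b).

These two paths and the two halves of the crosscut give four alternating arms. Hence $E_J\subset A_\sigma(n)$, and summing (4.1) over $J$ proves the proposition. ∎

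## References

[BJV] J. van den Berg, A. A. Járai, B. Vágvölgyi. The size of a pond in 2D invasion percolation. *Electron. Commun. Probab.* 12 (2007).

[BN] V. Beffara, P. Nolin. On monochromatic arm exponents for 2D critical percolation. *Ann. Probab.* 39 (2011).

[CCN] J. T. Chayes, L. Chayes, C. M. Newman. The stochastic geometry of invasion percolation. *Comm. Math. Phys.* 101 (1985).

[DHS] M. Damron, J. Hanson, P. Sosoe. Arm events in two-dimensional invasion percolation. arXiv:1609.06626. All comments and numbering refer to the arXiv text.

[DSV] M. Damron, A. Sapozhnikov, B. Vágvölgyi. Relations between invasion percolation and critical percolation in two dimensions. *Ann. Probab.* 37 (2009).

[J] A. A. Járai. Invasion percolation and the incipient infinite cluster in 2D. *Comm. Math. Phys.* 236 (2003).

[Ke86] H. Kesten. The incipient infinite cluster in two-dimensional percolation. *Probab. Theory Related Fields* 73 (1986).

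[Ke87] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987).

[Ki] D. Kiss. Frozen percolation in two dimensions. *Probab. Theory Related Fields* 163 (2015); arXiv:1302.6727.

[KSZ] H. Kesten, V. Sidoravicius, Y. Zhang. Almost all words are seen in critical site percolation on the triangular lattice. *Electron. J. Probab.* 3 (1998).

[LSW] G. F. Lawler, O. Schramm, W. Werner. One-arm exponent for critical 2D percolation. *Electron. J. Probab.* 7 (2002).

[N] P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008).

[R] D. Reimer. Proof of the van den Berg–Kesten conjecture. *Combin. Probab. Comput.* 9 (2000).

[SW] S. Smirnov, W. Werner. Critical exponents for two-dimensional percolation. *Math. Res. Lett.* 8 (2001).
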